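\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newtheorem*{remarks*}{Remarks}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Modularity in the $(2,3,6)$ case]{An elementary proof of modularity for three coefficients of the $(2,3,6)$ Gromov-Witten potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bringmann, Rolen, and Zwegers determined the modular behavior of three coefficients of the open Gromov-Witten potential of $\mathbb P^1_{2,3,6}$. We give a short proof of their theorem which needs no theory of mock modular forms. The completion of weight $2$ is an average of the Weierstrass $\wp$-function over the torus, and the completion of weight $5/2$ is tied to it by a quadratic relation involving $E_4$. The relation comes from their identity for an indefinite theta function of type $(1,2)$, which we prove by shifting a summation index.
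\end{abstract}
\maketitle

\section{Introduction and statement of results}

Lau and Zhou \cite{LZ} showed that the open Gromov-Witten potentials of the elliptic orbifolds $\mathbb P^1_{3,3,3}$, $\mathbb P^1_{2,4,4}$, and $\mathbb P^1_{2,2,2,2}$ have essentially modular coefficients, and therefore extend over a global K\"ahler moduli space. The potential of the fourth elliptic orbifold had been computed by Cho, Hong, Kim, and Lau \cite{CHKL}, but for it the following problem was left open.

\begin{question}[Lau, Zhou]
How do the coefficients $c_y$, $c_{yz2}$, $c_{yz4}$, and $c_z$ of the potential of $\mathbb P^1_{2,3,6}$ behave under modular transformations?
\end{question}

Bringmann, Rolen, and Zwegers \cite{BRZ} answered this for the first three coefficients, which we recall in Section \ref{SecCoeff}. The fourth was later treated by Bringmann, Kaszian, and Rolen \cite{BKR}. The method of \cite{BRZ} is to write $c_{yz2}$ and $c_{yz4}$ as derivatives of expressions in Zwegers' $\mu$-function, to apply the completion theorem of \cite{Zw}, and to follow each derivative through the inversion $\tau\mapsto-1/\tau$. Here we give a direct proof.

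We begin with an identity between series. For $\tau=u+iv\in\mathbb H$ and $w_j\in\C$, write $q^\alpha:=e^{2\pi i\alpha\tau}$, $\zeta_j^\alpha:=e^{\alpha w_j}$, and $\varepsilon_k:=(-1)^kq^{k(k+1)/2}$. Set
\begin{gather*}
\theta(w_1):=q^{\frac18}\zeta_1^{\frac12}\sum_{k\in\Z}\varepsilon_k\zeta_1^k,
\qquad
A(w_1,w_2):=\zeta_2^{\frac12}\sum_{k\in\Z}\frac{\varepsilon_k\zeta_1^k}{1-\zeta_2q^k},\\
K(w_2,w_3):=\frac1{1-\zeta_2}+\frac1{1-\zeta_3}-1+\Bigg(\sum_{\ell,m>0}-\sum_{\ell,m<0}\Bigg)q^{\ell m}\zeta_2^\ell\zeta_3^m,\\
F(w_1,w_2,w_3):=q^{-\frac18}\zeta_1^{-\frac12}\zeta_2^{\frac12}\zeta_3^{\frac12}
\Bigg(\sum_{\substack{k>0\\ \ell,m\geq0}}+\sum_{\substack{k\leq0\\ \ell,m<0}}\Bigg)\varepsilon_kq^{k\ell+km+\ell m}\zeta_1^k\zeta_2^\ell\zeta_3^m.
\end{gather*}
The following is a form of \cite[Theorem 1.3]{BRZ}.

\begin{theorem}\label{ThmIdentity}
If $|q|<|\zeta_2|,|\zeta_3|<|q|^{-1}$ and $\zeta_2,\zeta_3,\zeta_2\zeta_3\notin q^{\Z}$, then
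\begin{equation}\label{Identity}
\theta(w_1)F(w_1,w_2,w_3)=A(w_1,w_2)A(w_1,w_3)-K(w_2,w_3)A(w_1,w_2+w_3).
\end{equation}
\end{theorem}

Now let $R=R(0;\tau)$ be the non-holomorphic series \eqref{DefR}, and define
\begin{equation}\label{Completions}
\begin{aligned}
P&:=q^{\frac1{12}}c_{yz2}-\tfrac14,\qquad&\widehat c_{yz2}&:=P+\tfrac32\eta^3R,\\
T&:=q^{\frac{11}{48}}c_{yz4},&\widehat c_{yz4}&:=T-PR-\tfrac34\eta^3R^2.
\end{aligned}
\end{equation}
Our goal is \cite[Theorem 1.4]{BRZ}, with the powers of $q$ and the multipliers made explicit.

\begin{theorem}[Bringmann, Rolen, Zwegers]\label{ThmMain}
The following hold on $\SL_2(\Z)$.
\begin{enumerate}
\item The function $q^{-1/16}c_y$ is a cusp form with weight $3/2$ and multiplier $\nu_\eta^3$.
\item The completion $\widehat c_{yz2}$ is modular of weight $2$, and its shadow is $-\frac3{\sqrt2}v^{3/2}|\eta|^6$.
\item The completion $\widehat c_{yz4}$, a polynomial of degree $2$ in $R$ with holomorphic coefficients, is modular of weight $5/2$ with multiplier $\nu_\eta^{-3}$.
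\end{enumerate}
\end{theorem}

We obtain parts (2) and (3) from two formulas in which the modularity is visible:
\begin{gather}
\widehat c_{yz2}=\frac3{4\pi^2}\sqrt{\frac2v}\int_{\C/(\Z\tau+\Z)}\wp(z)\,|\vartheta(z)|^2e^{-\frac{2\pi y^2}v}\,dx\,dy\qquad(z=x+iy),\label{Average}\\
\widehat c_{yz4}=\frac{E_4-16\,\widehat c_{yz2}^{\;2}}{48\,\eta^3}.\label{Quadratic}
\end{gather}

\begin{remarks*}\leavevmode
\begin{enumerate}
\item The proofs of both theorems quote only the classical facts in Section \ref{SecClassical}. They do not use the transformation theory of $\mu$, Kronecker's summation formula, the partial fraction expansion of $1/\vartheta$, or the residue and Liouville argument by which the identity for $F$ is proved in \cite{BRZ}.

\item The explicit completions printed in \cite[Sections 3.3 and 3.4]{BRZ} contain computational slips, which \eqref{Completions} corrects. The remarks in Sections \ref{SecTwo} and \ref{SecFour} give the comparison.

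\item By a formula in \cite{DMZ}, the function $8P/\eta^3=2q^{-1/8}(-1+45q+231q^2+\cdots)$ is the mock modular form of Mathieu moonshine. In that setting, and written in terms of the elliptic genus of a K3 surface, the integral in \eqref{Average} was evaluated by Harvey and Murthy \cite{HM}. We compute it directly by unfolding.

\item The combination $T+P^2/(3\eta^3)$ behind \eqref{Quadratic} appears when the potential is put in Weierstrass form. A relation of this shape is thus anticipated by the mirror map conjecture of \cite{CHKL} and by \cite[Section 3.3]{LZ}, where the Weierstrass coefficients are conjectured to be modular. We do not know of an earlier proof.

\item Quadratic identities among theta, Appell, and Kronecker series occur in Polishchuk's work on Fukaya products \cite{Po}. Shifting the cone of summation is a standard device for Hecke-type sums; see, for instance, \cite{Mo}.
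\end{enumerate}
\end{remarks*}

Section \ref{SecPrelim} fixes notation and lists the facts that we quote. In Section \ref{SecProof} we prove Theorem \ref{ThmIdentity} and then take the three coefficients in turn.

\section{Preliminaries}\label{SecPrelim}

\subsection{Classical modular objects}\label{SecClassical}
We call a function $f$ on $\mathbb H$, holomorphic or not, \emph{modular of weight $k$ with multiplier $\nu$} if $f(\gamma\tau)=\nu(\gamma)(c\tau+d)^kf(\tau)$ for all $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\Z)$. If no multiplier is named, it is trivial. The \emph{shadow} of $f$ is $\xi_k(f):=2iv^k\,\overline{\partial f/\partial\overline\tau}$. We write $z=x+iy$, $\zeta:=e^{2\pi iz}$, and $\Lambda:=\Z\tau+\Z$. The indices $r$ and $s$ always lie in $\frac12+\Z$.

The function $\eta:=q^{1/24}\prod_{n\geq1}(1-q^n)$ has no zeros in $\mathbb H$ and is a cusp form of weight $1/2$ with a multiplier $\nu_\eta$. Of the Eisenstein series
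\[
E_2:=1-24\sum_{\ell,m\geq1}\ell q^{\ell m},\qquad E_4:=1+240\sum_{\ell,m\geq1}\ell^3q^{\ell m},
\]
the second is modular of weight $4$, and the first satisfies Ramanujan's equation \cite{Ra}
\begin{equation}\label{Ramanujan}
q\frac{dE_2}{dq}=\frac{E_2^2-E_4}{12}.
\end{equation}

The series $\theta(w)=\sum_r(-1)^{r-1/2}q^{r^2/2}e^{rw}$ is odd in $w$, and Jacobi's identity reads
\begin{equation}\label{Jacobi}
\theta'(0)=\sum_r(-1)^{r-\frac12}rq^{\frac{r^2}2}=q^{\frac18}\sum_{n\geq0}(2n+1)\varepsilon_n=\eta^3.
\end{equation}
Jacobi's theta function $\vartheta(z)=\vartheta(z;\tau):=i\theta(2\pi iz)$ obeys (see \cite[Chapter I]{Mu})
\begin{equation}\label{ThetaLaws}
\begin{gathered}
\vartheta(z+1)=-\vartheta(z),\qquad\vartheta(z+\tau)=-q^{-\frac12}\zeta^{-1}\vartheta(z),\\
\vartheta\left(\tfrac z{c\tau+d};\gamma\tau\right)=\nu_\eta^3(\gamma)(c\tau+d)^{\frac12}e^{\frac{\pi icz^2}{c\tau+d}}\vartheta(z;\tau).
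\end{gathered}
\end{equation}
Finally, the Weierstrass function of $\Lambda$ satisfies (see \cite[Chapters 1 and 4]{La})
\begin{equation}\label{Weierstrass}
\wp\left(\tfrac z{c\tau+d};\gamma\tau\right)=(c\tau+d)^2\wp(z;\tau),\qquad
-\frac{\wp(z)}{4\pi^2}=\frac{E_2}{12}+\sum_{n\in\Z}\frac{\zeta q^n}{(1-\zeta q^n)^2}.
\end{equation}

\subsection{The function $R$ and an invariant density}
With $E(\lambda):=2\int_0^\lambda e^{-\pi t^2}dt$, let
\begin{equation}\label{DefR}
R:=\sum_s\left(\sgn(s)-E\big(s\sqrt{2v}\big)\right)(-1)^{s-\frac12}q^{-\frac{s^2}2}.
\end{equation}
The series converges because $|\sgn(s)-E(s\sqrt{2v})|\leq e^{-2\pi vs^2}$. Termwise differentiation and \eqref{Jacobi} give
\begin{equation}\label{DerivR}
\frac{\partial R}{\partial\overline\tau}=-\frac i{\sqrt{2v}}\sum_s(-1)^{s-\frac12}s\,e^{-2\pi vs^2}q^{-\frac{s^2}2}=-\frac i{\sqrt{2v}}\,\overline{\eta^3}.
\end{equation}

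We also use the density $\rho(z;\tau):=\sqrt{2v}\,|\vartheta(z;\tau)|^2e^{-2\pi y^2/v}$, which is even in $z$. By \eqref{ThetaLaws} and the identity
\[
\frac1{\im(\gamma\tau)}\left(\im\frac z{c\tau+d}\right)^2=\frac{y^2}v-\im\frac{cz^2}{c\tau+d},
\]
it is $\Lambda$-periodic and invariant under $(z,\tau)\mapsto(\frac z{c\tau+d},\gamma\tau)$. Multiplying the series for $\vartheta$ by its conjugate, we get
\begin{equation}\label{RhoSeries}
\rho=\sqrt{2v}\sum_{r,s}(-1)^{s-r}q^{\frac{r^2-s^2}2}\zeta^{r-s}e^{-\frac{2\pi(y+sv)^2}v}.
\end{equation}

\subsection{The coefficients in the $(2,3,6)$ case}\label{SecCoeff}
In the normalization of \cite{BRZ}, the potential \cite[(3.29)]{LZ} is
\[
q^{\frac18}X^2-q^{\frac1{48}}XYZ+c_yY^3+c_zZ^6+c_{yz2}Y^2Z^2+c_{yz4}YZ^4.
\]
The coefficients that concern us are
\begin{align*}
c_y&:=q^{\frac3{16}}\sum_{n\geq0}(-1)^{n+1}(2n+1)q^{\binom{n+1}2},\\
c_{yz2}&:=q^{-\frac1{12}}\sum_{n\geq\ell\geq0}\left((-1)^{n+\ell}(6n-2\ell+8)q^{\binom{n+2}2-\binom{\ell+1}2}+(2n+4)q^{n+\ell n+1-\ell^2}\right),\\
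c_{yz4}&:=q^{-\frac{17}{48}}\sum_{\substack{\ell,m\geq0\\n\geq\ell+m}}(-1)^{n+\ell+m}(6n-2\ell-2m+7)q^{\binom{n+2}2-\binom{\ell+1}2-\binom{m+1}2}.
\end{align*}

\section{Proofs of Theorems \ref{ThmIdentity} and \ref{ThmMain}}\label{SecProof}

\subsection{The identity of type $(1,2)$ and its first Taylor coefficients}

\begin{proof}[Proof of Theorem \ref{ThmIdentity}]
Put
\[
\omega:=\zeta_2\zeta_3,\qquad a_k:=\frac1{1-\zeta_2q^k},\qquad b_k:=\frac1{1-\zeta_3q^k},\qquad g_k(\ell,m):=q^{k\ell+km+\ell m}\zeta_2^\ell\zeta_3^m.
\]
Let $G_k$ be the sum of $g_k(\ell,m)$ over $\ell,m\geq0$ if $k>0$, and over $\ell,m<0$ if $k\leq0$. The terms are bounded by $|q\zeta_2|^\ell|q\zeta_3|^m$ in the first case and by $|q|^{-1}|q/\zeta_2|^{|\ell|}|q/\zeta_3|^{|m|}$ in the second. So $G_k$, like $a_k$ and $b_k$, is bounded in $k$, and all sums below converge absolutely.

Since $\omega q^{2k+1}g_{k+1}(\ell,m)=g_k(\ell+1,m+1)$, we have
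\begin{equation}\label{Recursion}
G_k-\omega q^{2k+1}G_{k+1}=a_k+b_k-1-\delta_{k,0}K(w_2,w_3).
\end{equation}
Indeed, for $k>0$ the left side is the sum of $g_k$ over the boundary of the quadrant $\ell,m\geq0$, and for $k<0$ it is minus the sum over the boundary of the quadrant $\ell,m\leq0$. In both cases two geometric series give the right side. For $k=0$, \eqref{Recursion} is the definition of $K$.

If $j+k=n$, then
\[
(1-\omega q^n)a_jb_k=a_j+b_k-1,\qquad q^{2k+1}\varepsilon_j\varepsilon_k=q^n\varepsilon_{j-1}\varepsilon_{k+1}.
\]
Using the first relation and the symmetry $j\leftrightarrow k$, and then \eqref{Recursion} and the second relation, we find
\begin{align*}
(1-\omega q^n)\sum_{j+k=n}\varepsilon_j\varepsilon_ka_jb_k
&=\sum_{j+k=n}\varepsilon_j\varepsilon_k(a_k+b_k-1)\\
&=(1-\omega q^n)\sum_{j+k=n}\varepsilon_j\varepsilon_kG_k+\varepsilon_nK(w_2,w_3).
\end{align*}
Multiplying by $\zeta_1^n\zeta_2^{1/2}\zeta_3^{1/2}/(1-\omega q^n)$ and summing over $n\in\Z$ gives \eqref{Identity}.
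\end{proof}

\begin{remark*}
To recover the notation of \cite[Theorem 1.3]{BRZ}, take $w_j=2\pi iz_j$ with $0<\im z_2,\im z_3<v$. The function $\mu(z_2,z_1):=A(w_1,w_2)/\vartheta(z_1)$ is symmetric \cite[Proposition 1.4]{Zw}, and Kronecker's formula \cite[pp.~70--71]{We} states that $iK(w_2,w_3)=\eta^3\vartheta(z_2+z_3)/(\vartheta(z_2)\vartheta(z_3))$. Dividing \eqref{Identity} by $\theta(w_1)=-i\vartheta(z_1)$ thus gives
\begin{equation}\label{MuForm}
F=i\vartheta(z_1)\mu(z_1,z_2)\mu(z_1,z_3)-\frac{\eta^3\vartheta(z_2+z_3)}{\vartheta(z_2)\vartheta(z_3)}\mu(z_1,z_2+z_3).
\end{equation}
This translation is not used in any proof below.
\end{remark*}

We next expand at the origin. Abbreviate
\[
[f]:=\sum_{k\geq1}\sum_{s>0}(-1)^kf(k,s)\,q^{\frac{k^2}2+ks}.
\]
Expanding the denominators in $A$ and pairing $k$ with $-k$ shows that, for small $t$,
\[
B(w,t):=A(w,t)+\frac1t=\frac1t-\frac1{2\sinh(t/2)}+[2\sinh(kw+st)].
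\]
Hence $B=\sum_{i,j\geq0}\beta_{ij}w^it^j$ is odd and holomorphic at the origin, with
\begin{equation}\label{Betas}
\beta_{10}=[2k],\qquad\beta_{01}=\tfrac1{24}+[2s],\qquad\beta_{21}=[k^2s],\qquad\beta_{12}=[ks^2].
\end{equation}
Similarly,
\[
L(t):=K(t,t)+\frac2t=\frac2t-\coth\frac t2+2\sum_{\ell,m\geq1}q^{\ell m}\sinh((\ell+m)t)=-\frac{E_2}6t+O(t^3).
\]
The substitution $(k,\ell,m)\mapsto(1-k,-1-\ell,-1-m)$ exchanges the two cones in $F$ and preserves the exponent of $q$. Therefore
\begin{equation}\label{FSinh}
F(w,t,t)=2q^{-\frac18}\sum_{\substack{k>0\\\ell,m\geq0}}\varepsilon_kq^{k\ell+km+\ell m}\sinh\left(\left(k-\tfrac12\right)w+(\ell+m+1)t\right).
\end{equation}
Write $f_1w+f_2t$ for the linear part of this odd function.

\begin{lemma}\label{LemTaylor}
We have
\[
\beta_{01}=\tfrac1{24}E_2,\qquad\eta^3f_1=\beta_{10}^2+2\beta_{21},\qquad\eta^3f_2=\tfrac14E_2\beta_{10}+6\beta_{12}.
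\]
\end{lemma}

\begin{proof}
For small $t\neq0$, Theorem \ref{ThmIdentity} says that
\[
\theta(w)F(w,t,t)=B(w,t)^2-L(t)B(w,2t)+\frac2t\big(B(w,2t)-B(w,t)\big)+\frac{L(t)}{2t}.
\]
By \eqref{Jacobi}, the coefficients of $1$, $w^2$, and $wt$ on the left are $0$, $\eta^3f_1$, and $\eta^3f_2$. On the right they are $2\beta_{01}-\frac1{12}E_2$, $\beta_{10}^2+2\beta_{21}$, and $(2\beta_{01}+\frac16E_2)\beta_{10}+6\beta_{12}$.
\end{proof}

\subsection{Modularity of $c_y$}
As Lau and Zhou observed, \eqref{Jacobi} says that $q^{-1/16}c_y=-\eta^3$. This proves Theorem \ref{ThmMain}\,(1).

\subsection{Modularity of $c_{yz2}$}\label{SecTwo}
For a $\Lambda$-periodic function $f$, let
\[
\langle f\rangle:=\int_{\C/\Lambda}f(z)\rho(z;\tau)\,\frac{dx\,dy}v.
\]
Since $\rho=O(|z|^2)$ at the origin, $\wp\rho$ is bounded and $\langle\wp\rangle$ exists. Formula \eqref{Average} is the following statement.

\begin{proposition}\label{PropAverage}
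We have $\widehat c_{yz2}=\frac3{4\pi^2}\langle\wp\rangle$.
\end{proposition}

We first explain why this suffices.

\begin{proof}[Proof of Theorem \ref{ThmMain}\,(2)]
The map $z\mapsto z/(c\tau+d)$ identifies the tori attached to $\tau$ and $\gamma\tau$. It preserves $\rho$ and $dx\,dy/v$, and it multiplies $\wp$ by $(c\tau+d)^2$. So $\langle\wp\rangle$ is modular of weight $2$. By \eqref{DerivR},
\[
\xi_2(\widehat c_{yz2})=2iv^2\cdot\frac32\,\overline{\eta^3}\cdot\frac{i\eta^3}{\sqrt{2v}}=-\frac3{\sqrt2}v^{\frac32}|\eta|^6.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{PropAverage}]
Substituting $k=n-\ell+1$ and $s=\ell+\frac12$ in the definition of $c_{yz2}$ gives
\[
q^{\frac1{12}}c_{yz2}=-[6k+4s]+2\sum_{k\geq1,\,\ell\geq0}(k+\ell+1)q^{k(\ell+1)}=-3[2k]-2[2s]+\frac{1-E_2}6.
\]
By \eqref{Betas} and Lemma \ref{LemTaylor} we have $[2s]=(E_2-1)/24$, and so
\begin{equation}\label{FormulaP}
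P=-3\beta_{10}-\tfrac14E_2.
\end{equation}

We turn to the integral. Integrating \eqref{RhoSeries} over the fundamental domain $0\leq x<1$, $0\leq y<v$ leaves only the terms with $r=s$, and gives
\[
\langle1\rangle=\sqrt{\frac2v}\int_{-\infty}^\infty e^{-\frac{2\pi y^2}v}dy=1.
\]
The function $\rho\,\zeta/(1-\zeta)^2$ on $\C/\Z$ is even, bounded, and $O(e^{-2\pi|y|})$. We may therefore unfold the sum in \eqref{Weierstrass} to obtain
\[
-\frac{\langle\wp\rangle}{4\pi^2}=\frac{E_2}{12}+I,\qquad I:=\frac2v\int_0^\infty\!\!\int_0^1\frac{\zeta}{(1-\zeta)^2}\,\rho\,dx\,dy.
\]
For $y>0$, insert $\zeta/(1-\zeta)^2=\sum_{k\geq1}k\zeta^k$ and \eqref{RhoSeries}. The integral over $x$ selects $k=s-r$. Since $2\sqrt{2/v}\int_0^\infty e^{-2\pi(y+sv)^2/v}dy=1-E(s\sqrt{2v})$, we get
\[
I=\sum_{r<s}(-1)^{s-r}(s-r)q^{\frac{r^2-s^2}2}\Big(\big(1-\sgn(s)\big)+\big(\sgn(s)-E(s\sqrt{2v})\big)\Big).
\]
Each of the two parts converges absolutely, the second by the bound following \eqref{DefR}. As the Gaussians are positive, this justifies the termwise integration over $y$.

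The first part is supported on $r<s<0$. Writing $r=s-k$ and then replacing $s$ by $-s$ turns it into $[2k]=\beta_{10}$. In the second part, the summand vanishes for $r=s$ and is unchanged by $(r,s)\mapsto(-r,-s)$. This part is therefore half the sum over all pairs $(r,s)$. Now
\[
\sum_r(-1)^{r-\frac12}(s-r)q^{\frac{r^2}2}=s\,\theta(0)-\theta'(0)=-\eta^3,
\]
so the second part equals $-\frac12\eta^3R$. By \eqref{FormulaP}, we conclude that
\[
\frac3{4\pi^2}\langle\wp\rangle=-\frac{E_2}4-3\beta_{10}+\frac32\eta^3R=\widehat c_{yz2}.\qedhere
\]
\end{proof}

\begin{remark*}
The completion printed in \cite[Section 3.3]{BRZ} has an additional summand $-\frac14E_2$. It has to be dropped, because $E_2$ is not modular. As a numerical check, a function which is modular of weight $2$ vanishes at $\tau=i$, and there $P=-0.22750\ldots$ and $\frac32\eta^3R=0.22750\ldots$.
\end{remark*}

\subsection{Modularity of $c_{yz4}$}\label{SecFour}
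The last part of the theorem rests on an identity between holomorphic $q$-series.

\begin{proposition}\label{PropQuadratic}
We have $P^2+3\eta^3T=\frac1{16}E_4$.
\end{proposition}

\begin{proof}
Substituting $k=n-\ell-m+1$ in the definition of $c_{yz4}$ and comparing with \eqref{FSinh} gives
\[
-T=q^{-\frac18}\sum_{\substack{k>0\\\ell,m\geq0}}(6k+4\ell+4m+1)\,\varepsilon_kq^{k\ell+km+\ell m}=3f_1+2f_2.
\]
The operator $q\frac d{dq}$ sends $[2s]$ to $[k^2s+2ks^2]$. Hence \eqref{Betas}, Lemma \ref{LemTaylor}, and \eqref{Ramanujan} yield
\[
\beta_{21}+2\beta_{12}=q\frac{d\beta_{01}}{dq}=\frac{E_2^2-E_4}{288}.
\]
Using Lemma \ref{LemTaylor} once more, we find
\[
-3\eta^3T=9\beta_{10}^2+\tfrac32E_2\beta_{10}+18(\beta_{21}+2\beta_{12})=\left(3\beta_{10}+\tfrac14E_2\right)^2-\tfrac1{16}E_4.
\]
By \eqref{FormulaP}, the square is $P^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain}\,(3)]
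By \eqref{Completions}, the terms containing $R$ cancel in $\widehat c_{yz2}^{\;2}+3\eta^3\widehat c_{yz4}$, leaving $P^2+3\eta^3T=\frac1{16}E_4$. This is \eqref{Quadratic}. Its numerator is modular of weight $4$ by part (2), and its denominator is nowhere zero and modular of weight $3/2$ with multiplier $\nu_\eta^3$. So $\widehat c_{yz4}$ is modular of weight $5/2$ with multiplier $\nu_\eta^{-3}$. As a polynomial in $R$, it has the holomorphic coefficients $T$, $-P$, and $-\frac34\eta^3\neq0$.
\end{proof}

\begin{remark*}
The function whose transformation is studied in \cite[Section 3.4]{BRZ} agrees with our $\widehat c_{yz4}$. It is minus the coefficient of $w=2\pi iz$ in \eqref{MuForm} at $(z_1,z_2,z_3)=(3z,2z,2z)$, after each $\mu$ is replaced by $\mu+\frac i2R(z)$. Here $R(z)$ is Zwegers' even real-analytic function, with $R(0)=R$. The replacement adds to $F(3w,2w,2w)=-Tw+O(w^3)$ the term
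\[
R(z)\left(\tfrac12L(2w)-B(3w,2w)\right)+\tfrac14\theta(3w)R(z)^2=\left(PR+\tfrac34\eta^3R^2\right)w+O(|w|^3),
\]
which gives \eqref{Completions}. The expansion printed in \cite{BRZ} has different coefficients of $R$ and $R^2$, the latter being $\frac{3i}4\eta^3$. Its product with $\eta^3$ should have weight $4$ and hence vanish at $\tau=e^{2\pi i/3}$. At that point, however, $q$ is real and the product has imaginary part $\frac34(\eta^3R)^2=\frac13P^2\neq0$.
\end{remark*}

\end{document}
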